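\documentclass[oneside,a4paper,reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\lxr}{\longrightarrow}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\G}{\mathscr G}
\newcommand{\Lcal}{\mathscr L}
\newcommand{\R}{\mathsf R}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\Dis}{\mathsf{Dis}\text{-}}
\newcommand{\dis}{\mathsf{dis}\text{-}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\End}{\mathsf{End}}
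\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Pro}{\mathsf{Pro}}

\begin{document}

\title{Recollements of Abelian Categories Come from Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Psaroudakis and Vit\'oria proved that a recollement of three module categories is induced by an idempotent element. We prove that every recollement of small abelian categories or of Grothendieck categories is the restriction of one induced by an idempotent element, compatibly with the six functors and with all extension groups. For small categories we also obtain an equivalence with a recollement induced by an idempotent of a topological ring. For an arbitrary recollement of a module category, we determine how close the embedding can be to a Morita equivalence.
\end{abstract}
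\maketitle

\section{Introduction}

A recollement decomposes an abelian category $\A$ into a Serre subcategory $\B$ and a quotient $\C$, which are tied to $\A$ by two adjoint triples of functors. The notion goes back to the work of Beilinson, Bernstein and Deligne on perverse sheaves (\cite{BBD}). It was used by Kuhn in generic representation theory (\cite{Kuhn}), and its general theory was developed in \cite{FP}, \cite{Ps} and \cite{PaV}. The basic example is given by an idempotent element $e$ of a ring $S$, which induces a recollement $\R(S,e)$ of $\Mod S$ by $\Mod S/SeS$ and $\Mod eSe$.

Answering a question of Kuhn, Psaroudakis and Vit\'oria showed that there are no other examples, up to equivalence, when all three terms are module categories (\cite[Theorem 5.3]{PV}). Over a semiprimary ring, the hypothesis on the outer terms is automatic (\cite[Corollary 5.5]{PV}). Parra, Saor\'in and Virili extended the theorem to modules over small preadditive categories (\cite[Theorem 4.8]{PSV}), and there is an older counterpart for comodules (\cite{CG}). The results of \cite{PV} and \cite{PSV} need finitely generated projective generators in both $\A$ and $\C$. Categories of sheaves rarely have them, and $\C$ can lack them even when $\A$ is a module category. Indeed, Martini, Parra, Saor\'in and Virili described the existence of projective generators in $\C$ by means of trace ideals and gave an example in which $\C$ is locally coherent without enough projectives (\cite{MPSV}). More recently, Kanda gave an example over a noetherian ring in which $\C$ is not a module category (\cite{Kanda}).

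We show that idempotent elements nevertheless account for all these recollements. We say that a recollement \emph{embeds} in $\R(S,e)$ if its terms can be realised as full exact subcategories of $\Mod S/SeS$, $\Mod S$ and $\Mod eSe$, in such a way that its six functors are the restrictions of those of $\R(S,e)$.

\medskip
\noindent\textbf{Theorem A} [Theorem \ref{main}]
\textit{Let $\A$ be an abelian category which is essentially small or Grothendieck. There is a right coherent ring $S$ and a functor $\A\lxr\Mod S$ which embeds every recollement of $\A$ in $\R(S,e)$, for a suitable idempotent $e$. The extension groups of all three terms are preserved, and each of the six functors is exact if and only if its counterpart in $\R(S,e)$ is. The inclusion of $\B$ in $\A$ preserves all extension groups if and only if the ideal $SeS$ is stratifying.}
\medskip

Some restriction on the size of $\A$ is necessary (Example \ref{large}). It is natural to ask for an equivalence, as in \cite{PV}, instead of an embedding. This becomes possible once the ring carries a topology.

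\medskip
\noindent\textbf{Theorem B} [Theorem \ref{top}, Corollary \ref{top small}, Theorem \ref{modules}]
\textit{Every recollement of essentially small abelian categories is equivalent to one induced by an idempotent of a topological ring on its finitely presented discrete modules. A recollement of a locally coherent Grothendieck category, or of a module category, is equivalent to one induced by an idempotent of a topological ring on all its discrete modules if and only if $\C$ is a category of discrete modules.}
\medskip

Finally, we return to the setting of \cite{PV}, where recollements correspond to idempotent ideals, and we drop the assumption that $\C$ is a module category.

\medskip
\noindent\textbf{Theorem C} [Theorem \ref{modules}]
\textit{The recollement of $\Mod A$ associated with any idempotent ideal $I$ embeds in some $\R(S,e)$ by a functor preserving coproducts. Moreover, there is an embedding}
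\begin{enumerate}
\item \textit{onto a localising subcategory if and only if $I$ is the trace of a projective left module, if and only if $\C$ is locally finitely generated;}
\item \textit{preserving products if and only if $I$ is the trace of a projective right module;}
\item \textit{preserving products and coproducts if and only if $\C$ is a module category, in which case it can be taken to be an equivalence.}
\end{enumerate}
\medskip

Part (iii) contains the theorem of Psaroudakis and Vit\'oria. As a consequence of (i), all recollements of $\Mod A$ for a right noetherian ring $A$ are induced by idempotent row-finite matrices over $A$ (Corollary \ref{noetherian}).

Section 2 contains the background on recollements, their embeddings and ind-objects. Theorem A is proved in section 3. Section 4 treats topological rings, and section 5 is devoted to module categories.

\section{Preliminaries}

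Rings are unitary, functors are additive and subcategories are full and closed under isomorphisms. We write $\Mod S$ for the category of right $S$-modules, and $\Image F$ for the essential image of a functor $F$. An \textbf{exact subcategory} of an abelian category is one closed under finite direct sums, kernels and cokernels.

Extension groups are taken in the sense of Yoneda. An exact functor $F$ is \textbf{$k$-homological} if the maps $\Ext^n(X,Y)\lxr\Ext^n(FX,FY)$ are bijective for all $X$, $Y$ and $0\leq n\leq k$. It is \textbf{homological} if this holds for every $k$. For an idempotent $e$ of $S$, the ideal $SeS$ is \textbf{stratifying} if $\Mod S/SeS\lxr\Mod S$ is homological, that is, if $S\lxr S/SeS$ is a homological epimorphism in the sense of \cite{GL}.

\subsection{Recollements}
A \textbf{recollement} $\R=\R(\B,\A,\C)$ is a diagram of abelian categories
\[
\xymatrix@C=0.5cm{
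\B \ar[rrr]^{i_*} &&& \A \ar[rrr]^{j^*} \ar@/_1.5pc/[lll]_{i^*} \ar@/^1.5pc/[lll]_{i^!} &&& \C \ar@/_1.5pc/[lll]_{j_!} \ar@/^1.5pc/[lll]_{j_*}
}
\]
with adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, in which $i_*$, $j_!$ and $j_*$ are fully faithful and $\Image i_*=\Ker j^*$. The opposite categories again form a recollement. In $\R(S,e)$ we have $j^*M=Me$, $j_!=-\otimes_{eSe}eS$ and $j_*=\Hom_{eSe}(Se,-)$. We use the following facts throughout.

\begin{prop}[{\cite[Proposition 2.7, Corollary 4.5]{PV}}]\label{facts}
In a recollement, $i_*$ and $j^*$ are exact, and the following hold.
\begin{enumerate}
\item For $X$ in $\A$, the units and counits give exact sequences
\[
j_!j^*X\lxr X\lxr i_*i^*X\lxr 0,\qquad 0\lxr i_*i^!X\lxr X\lxr j_*j^*X.
\]
\item $X$ lies in $\Image j_!$ if and only if $\Hom(X,-)$ and $\Ext^1(X,-)$ vanish on $\Image i_*$. Dually, $X$ lies in $\Image j_*$ if and only if $\Hom(-,X)$ and $\Ext^1(-,X)$ vanish on $\Image i_*$.
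\end{enumerate}
\end{prop}

Two recollements $\R(\B,\A,\C)$ and $\R(\B',\A',\C')$ are \textbf{equivalent} if there are equivalences $\A\lxr\A'$ and $\C\lxr\C'$ commuting with the quotient functors up to natural isomorphism. All six functors then correspond (\cite[Lemma 4.2]{PV}). A recollement of $\A$ is determined up to equivalence by $\Image i_*$ (\cite[Theorem 4.3]{PV}).

\subsection{Embeddings of recollements}
We mark the functors of a second recollement $\R'=\R(\B',\A',\C')$ with a prime.

\begin{defn}
An \textbf{embedding} of $\R$ in $\R'$ is an exact and fully faithful functor $\Phi\colon\A\lxr\A'$ which sends $\Image j_!$, $\Image i_*$ and $\Image j_*$ into $\Image j'_!$, $\Image i'_*$ and $\Image j'_*$, respectively.
\end{defn}

\begin{lem}\label{six}
For an embedding $\Phi$, the functors $\Psi=i'^*\Phi i_*\colon\B\lxr\B'$ and $\Theta=j'^*\Phi j_!\colon\C\lxr\C'$ are exact and fully faithful. Moreover, $\Psi$, $\Phi$ and $\Theta$ commute with the six functors up to natural isomorphism.
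\end{lem}
\begin{proof}
We have $i'_*\Psi\cong\Phi i_*$, so $\Psi$ is exact and fully faithful. The exact functor $j'^*\Phi$ vanishes on $\Ker j^*$. It therefore inverts the counit $j_!j^*X\lxr X$, which gives $\Theta j^*\cong j'^*\Phi$. Since $j_!$ sends a short exact sequence to a complex with homology in $\Ker j^*$, it also follows that $\Theta$ is exact. By the conditions on the images,
\[
j'_!\Theta=j'_!j'^*\Phi j_!\cong\Phi j_!\qquad\text{and}\qquad j'_*\Theta\cong j'_*j'^*\Phi j_*\cong\Phi j_*.
\]
In particular, $\Theta$ is fully faithful. The morphism $\Phi j_!j^*X\lxr\Phi X$ starts in $\Image j'_!$ and is inverted by $j'^*$, so it is naturally isomorphic to the counit at $\Phi X$. Taking cokernels gives $\Psi i^*\cong i'^*\Phi$. The argument for $i^!$ is dual.
\end{proof}

We call $\Psi$, $\Phi$ and $\Theta$ the \textbf{components} of the embedding. Embeddings can be composed. If the six functors of $\R$ restrict to exact subcategories of $\B$, $\A$ and $\C$, then these subcategories form a recollement which embeds in $\R$.

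\subsection{Ind-objects}
Let $\D$ be an essentially small abelian category. We recall some standard facts from \cite[Chapter 6, \S 8.6]{KS}. The category $\Ind\D$ of left exact functors from $\D^\op$ to abelian groups is a Grothendieck category, in which kernels and direct limits are computed pointwise. The Yoneda functor identifies $\D$ with the exact subcategory of finitely presented objects, and every short exact sequence in $\Ind\D$ is a direct limit of short exact sequences in $\D$. The categories equivalent to some $\Ind\D$ are the \textbf{locally coherent} Grothendieck categories.

A functor $F\colon\D\lxr\D'$ extends to a functor $\Ind F\colon\Ind\D\lxr\Ind\D'$ preserving direct limits, which is exact if $F$ is. Natural transformations extend uniquely, and hence so do adjunctions. Dually, we put $\Pro\D=(\Ind\D^\op)^\op$.

We say that an exact subcategory $\D$ of an abelian category $\G$ is \textbf{dominating} if, for every epimorphism $M\lxr X$ in $\G$ with $X$ in $\D$, there is a morphism $X'\lxr M$ with $X'$ in $\D$ such that the composite is an epimorphism. For instance, $\D$ is dominating in $\Ind\D$. The next lemma is well known (compare \cite{Oort} and \cite[\S 15.3]{KS}).

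\begin{lem}\label{dominating}
\leavevmode
\begin{enumerate}
\item The inclusion of a dominating subcategory is homological.
\item For $X$ in $\D$, the functors $\Ext^n_{\Ind\D}(X,-)$ preserve direct limits.
\end{enumerate}
\end{lem}
\begin{proof}
Call a contravariant cohomological $\delta$-functor $T$ on $\D$ effaceable if, for $n>0$, every element of $T^nX$ is annihilated by some epimorphism $X'\lxr X$ of $\D$. The element then comes from $T^{n-1}$ of the kernel. By induction on $n$, a morphism of effaceable $\delta$-functors which is bijective in degree zero is bijective in all degrees.

If $\D$ is dominating in $\G$, then $\Ext^*_\G(-,Y)$ is effaceable on $\D$ for every $Y$ in $\G$, since an extension ending in $M\lxr X$ is annihilated by this epimorphism. Direct limits of effaceable $\delta$-functors are effaceable. Now consider the morphism $\Ext^*_\D(-,Y)\lxr\Ext^*_\G(-,Y)$ for (i), and $\varinjlim\Ext^*(-,Y_i)\lxr\Ext^*(-,\varinjlim Y_i)$ for (ii).
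\end{proof}

\begin{prop}\label{ind}
The following hold for essentially small abelian categories, and also with $\Pro$ in place of $\Ind$.
\begin{enumerate}
\item Applying $\Ind$ to a recollement $\R$ gives a recollement $\Ind\R$. An embedding of $\R$ in $\R'$ extends to an embedding of $\Ind\R$ in $\Ind\R'$.
\item If $F\colon\D\lxr\D'$ is $k$-homological, then so is $\Ind F$.
\end{enumerate}
\end{prop}
\begin{proof}
(ii) Write $F$ for $\Ind F$, and let $\phi^n_X\colon\Ext^n(X,Y)\lxr\Ext^n(FX,FY)$ be the induced map, for a fixed $Y$ in $\Ind\D$ and $n\leq k$. By Lemma \ref{dominating}, it is bijective for $X$ in $\D$, and hence for coproducts of objects of $\D$. Any $X$ fits in an exact sequence $0\to K\to X'\to X\to 0$ with $X'$ such a coproduct. Suppose inductively that $\phi^{n-1}$ is bijective on all objects (there is nothing to suppose for $n=0$). Comparing the long exact sequences shows that $\phi^n_X$ is injective for every $X$. In particular $\phi^n_K$ is injective, and the five lemma shows that $\phi^n_X$ is bijective.

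(i) The adjunctions extend, and invertible units and counits remain invertible. The relation $j^*i_*=0$ and the first sequence of Proposition \ref{facts}(i) pass to direct limits, so that $\Ker j^*=\Image i_*$. For an embedding $\Phi$, the functor $\Ind\Phi$ is exact and fully faithful by (ii), and the natural isomorphisms of Lemma \ref{six} extend.

The statements for $\Pro$ follow by passing to opposite categories.
\end{proof}

\section{Recollements of abelian categories}

One proof of the Freyd--Mitchell embedding theorem (\cite{Mitchell}) uses a large projective pro-object (see \cite[\S 9.6]{KS}). We refine this idea, so that the resulting module category depends functorially on the given category, for functors which need not be exact.

Fix an infinite cardinal $\kappa$ and put $\lambda=2^\kappa$. Let $\D$ be an abelian category having a skeleton with at most $\kappa$ morphisms. An \textbf{element} of an object $M$ of $\Ind\D$ is a morphism $X\lxr M$ with $X$ in the skeleton. Let $\D_\lambda$ be the subcategory of objects with at most $\lambda$ elements. It is essentially small and contains $\D$.

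\begin{lem}\label{universal}
\leavevmode
\begin{enumerate}
\item $\D_\lambda$ is a Serre subcategory of $\Ind\D$, closed under coproducts of at most $\lambda$ objects. It consists of the colimits of filtered diagrams in $\D$ with at most $\lambda$ arrows.
\item There is an object $E$ of $\D_\lambda$, injective in $\Ind\D$, such that every object of $\D_\lambda$ is isomorphic to a subobject of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $X$ in $\D$, the functor $\Hom(X,-)$ is left exact and preserves filtered colimits. This gives closure under subobjects, extensions and the stated coproducts and colimits. An element $X\lxr M/N$ is determined by an epimorphism $X'\lxr X$ in the skeleton together with a lifting $X'\lxr M$, which gives closure under quotients. Finally, every $M$ is the colimit of its filtered diagram of elements.

(ii) We first embed any $M$ of $\D_\lambda$ in an injective object lying in $\D_\lambda$. There are at most $2^\kappa$ inclusions $K\subseteq X$ in $\Ind\D$ with $X$ in the skeleton. Each such $K$ has at most $\kappa$ elements, so there are at most $\lambda^\kappa=\lambda$ morphisms $K\lxr M$. Pushing out along the coproduct of the inclusions, with one copy for each morphism, we embed $M$ in an object of $\D_\lambda$ in which all these morphisms extend. Repeat this $\kappa^+$ times, taking unions at limit ordinals. The union lies in $\D_\lambda$, since $\kappa^+\leq\lambda$. Every morphism from some $K$ to the union factors through an earlier stage, so the union is injective by Baer's criterion.

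The finitely generated objects $U$ of $\Ind\D$ are the quotients of objects of $\D$, and they form at most $\lambda$ isomorphism classes. Choose an injective object $E$ in $\D_\lambda$ containing $\bigoplus_U U^{(\lambda)}$. Given $M$ in $\D_\lambda$, take a maximal family of non-zero finitely generated subobjects whose sum is direct. The family has at most $\lambda$ members, so its sum embeds in $E$. The sum is essential in $M$, so any extension of this embedding to $M$ is a monomorphism.
\end{proof}

For an abelian category $\A$ having a skeleton with at most $\kappa$ morphisms, put
\[
\widehat\A=((\A^\op)_\lambda)^\op\subseteq\Pro\A.
\]
By Lemma \ref{universal}(i), for every functor $F$ between two such categories, $\Pro F$ restricts to a functor $\widehat F$ between these subcategories. The inclusion $\A\subseteq\widehat\A$ is homological by the dual of Lemma \ref{dominating}(i).

By Lemma \ref{universal}(ii), there is an object $P$ of $\widehat\A$, projective in $\Pro\A$, of which every object of $\widehat\A$ is a quotient. Resolving by copies of $P$, we see that the inclusion $\widehat\A\subseteq\Pro\A$ is homological. Moreover, for $S=\End(P)$, the exact functor $\Hom(P,-)$ identifies $\widehat\A$ with the category of finitely presented $S$-modules. Thus $S$ is right coherent, and we obtain an equivalence
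\begin{equation}\label{equivalence}
\Hom(P,-)\colon\Ind\widehat\A\lxr\Mod S.
\end{equation}

The next proposition reduces Grothendieck categories to small ones.

\begin{prop}\label{reduction}
A Grothendieck category $\A$ has an essentially small exact subcategory $\A_0$ and a functor $y\colon\A\lxr\Ind\A_0$ with the following property. Every recollement $\R$ of $\A$ restricts to a recollement $\R_0$ of $\A_0$, and $y$ embeds $\R$ in $\Ind\R_0$. The embeddings $\R_0\lxr\R\lxr\Ind\R_0$ have homological components.
\end{prop}
\begin{proof}
In a recollement of $\A$, the subcategory $\Image i_*$ is localising, so $\B$ and $\C$ are Grothendieck categories (\cite{Gabriel}). A localising subcategory is determined by the quotients of a generator that it contains. We thus only need to consider a set of recollements.

Grothendieck categories are locally presentable, and left and right adjoints between such categories are accessible (\cite[2.23]{AR}). This applies to the six functors of each recollement, and to the kernel functors on the categories of morphisms of its three terms. By the uniformisation theorem for a set of accessible functors (\cite[2.19]{AR}), there is a regular cardinal $\mu$ such that all these categories are locally $\mu$-presentable and all these functors preserve $\mu$-directed colimits and $\mu$-presentable objects. The $\mu$-presentable objects then form essentially small exact subcategories $\B_0$, $\A_0$ and $\C_0$, to which $\R$ restricts.

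Let $M\lxr X$ be an epimorphism with $X$ in $\A_0$, and write $M$ as a $\mu$-directed colimit of objects of $\A_0$. Then $X$ is the $\mu$-directed union of their images, and so it equals one of them. Hence $\A_0$ is dominating in $\A$, and the inclusion is homological.

Let $y(Y)$ be the restriction of $\Hom(-,Y)$ to $\A_0$. The functor $y$ preserves $\mu$-directed colimits, and it is fully faithful since $\A_0$ is dense in $\A$. It is left exact, and it preserves epimorphisms since $\A_0$ is dominating. Its left adjoint is the extension of the inclusion $\A_0\subseteq\A$ by direct limits, which is exact because direct limits are exact in $\A$. Therefore $y$ preserves injective resolutions and is homological. The same arguments apply to $\B$ and $\C$.

Finally, let $F$ be one of the six functors and let $F_0$ be its restriction. The functors $yF$ and $(\Ind F_0)y$ preserve $\mu$-directed colimits and agree on $\mu$-presentable objects, so they are isomorphic.
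\end{proof}

\begin{thm}\label{main}
Let $\A$ be an abelian category which is essentially small or Grothendieck. There is a right coherent ring $S$ and a functor $\Phi\colon\A\lxr\Mod S$ such that, for every recollement $\R=\R(\B,\A,\C)$, there is an idempotent $e$ of $S$ with the following properties.
\begin{enumerate}
\item $\Phi$ is an embedding of $\R$ in $\R(S,e)$, and its three components are homological.
\item Each of the six functors of $\R$ is exact if and only if the corresponding functor of $\R(S,e)$ is exact.
\item For every $k$, the functor $i_*$ is $k$-homological if and only if $\Mod S/SeS\lxr\Mod S$ is. In particular, $i_*$ is homological if and only if $SeS$ is stratifying.
\end{enumerate}
If $\A$ is essentially small, then $\Phi$ takes values in finitely presented modules.
\end{thm}
\begin{proof}
Suppose first that $\A$ is essentially small, and choose $\kappa$ such that a skeleton of $\A$ has at most $\kappa$ morphisms. Let $P$ and $S$ be as above, and let $\Phi$ be the composite
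\[
\A\lxr\widehat\A\lxr\Ind\widehat\A\simeq\Mod S.
\]
This does not depend on a recollement, and it takes values in finitely presented modules.

Now let $\R$ be given. As $\B$ and $\C$ are equivalent to subcategories of $\A$, the same $\kappa$ serves for them. The recollement $\Pro\R$ of Proposition \ref{ind} restricts to a recollement $\widehat\R=\R(\widehat\B,\widehat\A,\widehat\C)$. We obtain embeddings $\R\lxr\widehat\R\lxr\Ind\widehat\R$ with homological components.

We identify $\Ind\widehat\R$ by the argument of \cite[Theorem 5.3]{PV}. Let $Q$ be the projective object of $\widehat\C$ given by Lemma \ref{universal}. Since $j^*$ is exact, $j_!Q$ is projective in $\widehat\A$. It is a quotient of $P$, and hence the image of an idempotent $e$ of $S=\End(P)$. As $j_!$ is fully faithful, $\End(Q)\cong eSe$. For $X$ in $\Ind\widehat\A$, there are natural isomorphisms of $eSe$-modules
\[
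\Hom(Q,j^*X)\cong\Hom(j_!Q,X)\cong\Hom(P,X)e.
\]
Thus the equivalences (\ref{equivalence}) for $\A$ and for $\C$ form an equivalence between $\Ind\widehat\R$ and $\R(S,e)$. This proves (i).

Let $F$ be one of the six functors of $\R$. Its counterpart in $\R(S,e)$ is $\Ind\widehat F$. If $F$ is exact, or $k$-homological, then so are $\Pro F$, its restriction $\widehat F$ and $\Ind\widehat F$, by Proposition \ref{ind} and the discussion preceding (\ref{equivalence}). The converse implications follow from (i) and Lemma \ref{six}. This proves (ii) and (iii).

Suppose now that $\A$ is a Grothendieck category. Apply the construction above to the category $\A_0$ of Proposition \ref{reduction}, and let $\Phi$ be the composite
\[
\A\stackrel{y}{\lxr}\Ind\A_0\lxr\Ind\widehat{\A_0}\simeq\Mod S.
\]
Propositions \ref{reduction} and \ref{ind} give (i). If $F$ is exact, or $k$-homological, then so is its restriction $F_0$, because $\R_0\lxr\R$ has homological components. Hence so is $\Ind\widehat{F_0}$. The converse implications again follow from (i).
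\end{proof}

The hypothesis on the size of $\A$ cannot be replaced by local finiteness conditions, even if we only ask for an embedding of a single recollement.

\begin{exam}\label{large}
Consider the large quiver with two vertices $v$ and $w$ and, for each ordinal $\alpha$, a further vertex $\alpha$ and arrows $v\to\alpha\to w$. Let $\A$ be the category of representations of finite total dimension over a field $K$ in which all paths of length two act as zero. It is a length category with finite dimensional spaces $\Hom$ and $\Ext^1$. Write $T_v$, $T_w$ and $T_\alpha$ for the simple representations.

Deleting $v$ is the quotient functor of a recollement. Here $j_!$ is extension by zero, and $j_*Y$ has the space $\bigoplus_\alpha\Ker(Y_\alpha\to Y_w)$ at $v$. For a finite set $\sigma$ of ordinals, there is an exact sequence
\[
0\lxr T_w\lxr Y_\sigma\lxr\bigoplus_{\alpha\in\sigma}T_\alpha\lxr0
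\]
in $\C$, where $Y_\sigma$ is $K$ at $w$ and at each $\alpha\in\sigma$, with identity maps. After applying $j_*$, the map on the right has cokernel $T_v^{\,\sigma}$. An embedding in $\R(S,e)$ would thus give, through the connecting morphisms, monomorphisms
\[
\Phi(T_v)^\sigma\lxr\Ext^1_{eSe}(Se,\Theta T_w)
\]
compatible with inclusions of the sets $\sigma$. The module on the right would then have a proper class of independent non-zero submodules. Hence there is no such embedding.
\end{exam}

\section{Recollements and topological rings}

In this section we pass from embeddings to equivalences. By a \textbf{topological ring} we mean one in which the open right ideals form a base of neighbourhoods of zero. A module is \textbf{discrete} if each of its elements has an open annihilator. We write $\Dis S$ for the category of discrete modules and $\dis S$ for its subcategory of finitely presented objects. As the topology varies, the categories $\Dis S$ are precisely the subcategories of $\Mod S$ closed under submodules, quotients and coproducts (\cite[Proposition VI.4.2]{St}). For an idempotent $e$, we give $eSe$ the subspace topology and $S/SeS$ the quotient topology.

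\begin{defn}
A recollement $\R(\B,\A,\C)$ is \textbf{induced by an idempotent $e$ of a topological ring $S$} if there are equivalences $\Phi\colon\A\lxr\Dis S$ and $\Theta\colon\C\lxr\Dis eSe$ with $\Theta j^*\cong\Phi(-)e$.
\end{defn}

The discrete modules annihilated by $e$ form the category $\Dis S/SeS$. The definition therefore says that $\R$ is equivalent to a recollement $\R(\Dis S/SeS,\Dis S,\Dis eSe)$ with quotient functor $M\mapsto Me$, the adjoints being taken within discrete modules. For the discrete topology, this is $\R(S,e)$.

\begin{lem}\label{recognition}
Let $\R$ be a recollement of a Grothendieck category $\A$, let $e$ be an idempotent of a ring $S$, and let $\Phi\colon\A\lxr\Mod S$ be an exact and faithful functor preserving coproducts. Suppose that, for every $Y$ in $\A$,
\begin{enumerate}
\item every cyclic submodule of $\Phi(Y)$ equals $\Phi(Y')$ for a subobject $Y'$ of $Y$;
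\item $\Phi(Y)e=0$ if and only if $j^*Y=0$.
\end{enumerate}
Then there is a topology on $S$ with $\Image\Phi=\Dis S$, and $\R$ is induced by the idempotent $e$ of this topological ring.
\end{lem}
\begin{proof}
Since $\Phi$ preserves sums of subobjects, (i) holds for all submodules. In particular, the graph of a homomorphism $\Phi(X)\lxr\Phi(Y)$ is $\Phi(Z)$ for some $Z\subseteq X\oplus Y$. The projection $Z\lxr X$ is invertible, since its image under $\Phi$ is. This shows that $\Phi$ is full. Its essential image is closed under submodules, quotients and coproducts, so it equals $\Dis S$ for some topology.

Put $\Theta=\Phi(j_!-)e$. As in Lemma \ref{six}, $\Theta$ is exact and $\Theta j^*\cong\Phi(-)e$. It preserves coproducts, and it is faithful by (ii). If $L$ is an $eSe$-submodule of $\Phi(Y)e$, then $LS=\Phi(Y')$ for a subobject $Y'$, and so $L=LSe=\Theta(j^*Y')$. By the first paragraph, $\Theta$ is fully faithful and its essential image is closed under submodules, quotients and coproducts.

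This image consists of the modules $Me$ with $M$ discrete, and these are discrete over $eSe$. For an open right ideal $J$ of $S$, the image contains $eSe/(J\cap eSe)$, which is a submodule of $(S/J)e$. Hence it is all of $\Dis eSe$.
\end{proof}

To construct such functors, we work in a locally coherent Grothendieck category $\Lcal$. Call an object of $\Lcal$ \textbf{strict} if all its finitely generated subobjects are finitely presented. Finitely presented objects are strict. We say that $E$ \textbf{absorbs} $N$ if every morphism to $E$ from a finitely generated subobject of $N$ extends to $N$.

\begin{lem}\label{strict}
Strict objects are closed under directed unions, extensions and quotients by finitely generated subobjects.
\end{lem}
\begin{proof}
The claim for unions is clear. Let $N'$ and $N/N'$ be strict, and let $U\subseteq N$ be finitely generated. The image of $U$ in $N/N'$ is finitely presented. So $U\cap N'$ is finitely generated, and hence finitely presented, and therefore so is $U$. Finally, if $N$ is strict and $U\subseteq N$ is finitely generated, then a finitely generated subobject of $N/U$ has the form $V/U$ with $V$ finitely generated, and it is thus finitely presented.
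\end{proof}

The following small object argument is in the spirit of the proofs of Barr's embedding theorem (\cite{Barr}, \cite{Makkai}). What we need in addition is that a prescribed object splits off as a direct summand, as this will provide the idempotent.

\begin{prop}\label{absorb}
Let $N$ be a strict object of $\Lcal$ which absorbs itself and all finitely presented objects. Then $N$ is a direct summand of an object $E$ with the same properties, in which every finitely presented object embeds.
\end{prop}
\begin{proof}
Let $\mathcal N$ consist of $N$ and representatives of the finitely presented objects. We build a continuous well-ordered chain of objects $E_\alpha$, starting with $E_0=0$, in which $E_{\alpha+1}$ is the pushout of a diagram
\[
N_\alpha\supseteq U_\alpha\lxr E_\alpha
\]
with $N_\alpha$ in $\mathcal N$ and $U_\alpha$ finitely generated. We proceed in a sequence of rounds indexed by the natural numbers. In each round we use, one after the other, all such diagrams ending in the object with which the round begins. Let $E'$ be the union. Since the objects $U_\alpha$ are finitely presented, $E'$ absorbs every member of $\mathcal N$. It also contains a copy of each of them, because $U_\alpha=0$ is allowed.

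We add one last step, with $N_\alpha=N$ and $U_\alpha=0$, and end the chain with $E=E'\oplus N$. Both summands absorb every member of $\mathcal N$, and hence so does $E$. We have $E_{\alpha+1}/E_\alpha\cong N_\alpha/U_\alpha$. By Lemma \ref{strict} and transfinite induction, every $E/E_\alpha$ is strict. In particular, $E$ is strict.

It remains to show that $E$ absorbs itself. Let $U\subseteq E$ be finitely generated and let $g\colon U\lxr E$ be a morphism. We extend $g$ to $U+E_\alpha$ by induction on $\alpha$, taking unions at limit ordinals. For the successor step, let $U'\subseteq N_\alpha$ be the preimage of $U+E_\alpha$ under $N_\alpha\lxr E$. Then
\[
U'/U_\alpha\cong\Ker\big((U+E_\alpha)/E_\alpha\lxr E/E_{\alpha+1}\big).
\]
The morphism on the right has a finitely generated source, and its image is finitely presented because the target is strict. Its kernel is therefore finitely generated, and so is $U'$. Now $U+E_{\alpha+1}$ is the pushout of $N_\alpha\supseteq U'\lxr U+E_\alpha$. Since $E$ absorbs $N_\alpha$, the morphism defined on $U+E_\alpha$ extends to this pushout.
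\end{proof}

\begin{thm}\label{top}
Let $\A$ be a locally coherent Grothendieck category. A recollement $\R(\B,\A,\C)$ is induced by an idempotent of a topological ring if and only if $\C$ is equivalent to the category of discrete modules over some topological ring.
\end{thm}
\begin{proof}
The condition is necessary by definition. Conversely, we may assume that $\C=\Dis T$. Let $\D$ be the category of finitely presented objects of $\A$, and let $\Lcal=\Ind(\D^\op)$ be the category of left exact functors from $\D$ to abelian groups. Its finitely presented objects are the functors $h^X=\Hom(X,-)$, and $\Hom(h^X,E)=E(X)$. The finitely presented subobjects and quotients of $h^X$ correspond, respectively, to the quotients and subobjects of $X$ in $\D$. In particular, an object of $\Lcal$ absorbs all finitely presented objects if and only if it is an exact functor.

Let $N$ be the exact functor sending $X$ in $\D$ to the underlying group of $j^*X$. We claim that $N$ is strict and absorbs itself. Every finitely generated subobject of $N$ is the image of some $x\colon h^X\lxr N$, where $x\in j^*X$. Let $X'$ be the image of the morphism $j_!(xT)\lxr X$ adjoint to the inclusion $xT\subseteq j^*X$. Then $j^*X'=xT$ and, by adjunction, $X'$ is the smallest subobject of $X$ in $\A$ with $x\in j^*X'$. As $j^*$ preserves directed unions, this minimality forces $X'$ to be finitely generated. Thus $X'$ lies in $\D$.

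The morphism $x$ factors through the epimorphism $h^X\lxr h^{X'}$. The induced morphism $h^{X'}\lxr N$ is a monomorphism. Indeed, if $g\colon X'\lxr Y$ satisfies $(j^*g)(x)=0$, then $x\in j^*\Ker g$, and so $g=0$ by minimality. Hence the image of $x$ is $h^{X'}$, and $N$ is strict. Any morphism $h^{X'}\lxr N$ is an element $xt$ of $j^*X'=xT$, and multiplication by $t$ is an endomorphism of $N$ which extends it. This proves the claim.

Let $E$ be the object given by Proposition \ref{absorb}, let $S=\End(E)^\op$, and let $e\in S$ be the projection onto $N$. Extending $E$ by direct limits gives a functor $\Phi\colon\A\lxr\Mod S$. It preserves coproducts, and it is exact since $E$ is. As functors to abelian groups, $\Phi(-)e$ and $j^*$ agree on $\D$ and preserve direct limits. They are therefore isomorphic, which gives condition (ii) of Lemma \ref{recognition}.

To see that $\Phi$ is faithful, let $Y\neq0$. Choose a non-zero morphism $g\colon X\lxr Y$ with $X$ in $\D$, and a monomorphism $u\colon h^X\lxr E$. Write $g$ as a direct limit of morphisms $g_i\colon X\lxr Y_i$ in $\D$. Each $g_i$ is non-zero, so $E(g_i)(u)\neq0$ because $u$ is a monomorphism. Hence $\Phi(g)(u)\neq0$, and $\Phi(Y)\neq0$.

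Finally, any $y\in\Phi(Y)$ has the form $\Phi(g)(u)$, with $X$ in $\D$, $g\colon X\lxr Y$ and $u\in E(X)$. Since $E$ is strict, after replacing $X$ by a subobject we may assume that $u\colon h^X\lxr E$ is a monomorphism. Since $E$ absorbs itself, $uS=E(X)$. Therefore $yS=\Phi(\Image g)$, and Lemma \ref{recognition} applies.
\end{proof}

\begin{cor}\label{top small}
\leavevmode
\begin{enumerate}
\item A recollement $\R(\B,\A,\C)$ in which $\A$ and $\C$ are locally coherent is induced by an idempotent of a topological ring. In particular, so is every recollement of a locally noetherian Grothendieck category.
\item Every recollement of essentially small abelian categories is equivalent to one of the form $\R(\dis S/SeS,\dis S,\dis eSe)$, with quotient functor $M\mapsto Me$, for an idempotent $e$ of a topological ring $S$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Apply Theorem \ref{top} first to the trivial recollement $\R(\C,\C,0)$, and then to the given one. For the last claim, a quotient of a locally noetherian category by a localising subcategory is locally noetherian (\cite{Gabriel}), and hence locally coherent.

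(ii) Apply (i) to $\Ind\R$, and restrict the three equivalences to finitely presented objects.
\end{proof}

When the finitely presented objects are artinian, the description of a locally coherent category by discrete modules is known from the work of Roos (\cite{Roos}, see also \cite{PS}). In the next section we prove the statement of Theorem \ref{top} for $\A=\Mod A$, with $A$ any ring. We do not know whether it holds when $\A$ is an arbitrary category of discrete modules.

\section{Recollements of module categories}

Let $A$ be a ring. Up to equivalence, the recollements of $\Mod A$ are the recollements
\[
\R_I=\R(\Mod A/I,\Mod A,\C_I),
\]
where $I$ is an idempotent ideal and $\C_I$ is the quotient category (\cite[Propositions 5.1 and 5.2]{PV}). Here $i^*M=M/MI$. We fix such an ideal $I$. The \textbf{trace} of a left or right module is the sum of the images of its homomorphisms to $A$. A projective left module $F$ with trace $I$ satisfies $F=IF$, and similarly on the right.

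The constructions in the next lemma are due to Quillen (\cite{Quillen}) and to Whitehead (\cite{Whitehead}, see also \cite{HP}), respectively. We include a proof which treats them together.

\begin{lem}\label{traces}
There is a flat left $A$-module $F$ with trace $I$ and $F=IF$. If $I$ is a sum of finitely generated right ideals $K$ with $K=KI$, then $F$ can be chosen projective. If $I$ itself is finitely generated as a right ideal, then $F$ can be chosen projective and countably generated.
\end{lem}
\begin{proof}
Fix $a\in I$, and put $d_0=1$ and $c_0=a$. Since $I=I^2$, we can choose inductively columns $c_n\in I^{d_n}$ and $d_n\times d_{n+1}$ matrices $X_n$ over $I$ with $c_n=X_nc_{n+1}$. Let $F_a$ be the direct limit of the left modules of rows $A^{d_n}$ along the maps $v\mapsto vX_n$. Then $F_a$ is flat and $F_a=IF_a$, so its trace is contained in $I$. The maps $v\mapsto vc_n$ define a homomorphism $F_a\lxr A$ whose image contains $a$. We take $F=\bigoplus_aF_a$, where $a$ runs through generators of $I$.

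Under the additional hypothesis, the finitely generated right ideals $K=KI$ form a directed family with union $I$. Choose $K_0$ in this family containing $a$. Given $K_n$ containing the entries of $c_n$, choose $X_n$ such that its columns generate the right module $K_n^{d_n}$. Then $K_n^{d_n}=K_n^{d_n}I=X_nI^{d_{n+1}}$. So there are a column $c_{n+1}$ and a square matrix $Z_n$ over $I$ with $c_n=X_nc_{n+1}$ and $X_n=X_nZ_n$. Choose $K_{n+1}$ in the family containing the entries of both. Then $Z_n=X_{n+1}Y_n$ for some matrix $Y_n$, and hence
\[
X_n=X_nX_{n+1}Y_n.
\]
For any left module $M$, the inverse system $\Hom_A(A^{d_n},M)=M^{d_n}$ has transition maps $X_n$. By the relation above, $X_n\cdots X_m$ has the same image as $X_n$ for all $m\geq n$. The Mittag-Leffler condition holds, so $\Ext^1_A(F_a,M)\cong\varprojlim^1M^{d_n}=0$. Thus each $F_a$ is a countably generated projective module, which proves the remaining claims.
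\end{proof}

\begin{lem}\label{corner}
Let $e$ be an idempotent of a ring $S$ and let $f=1-e$. Suppose that $A=fSf$ and $I=fSeSf$. Let $\Phi\colon\Mod A\lxr\Mod S$ be either $-\otimes_AfS$ or $\Hom_A(Sf,-)$. If $\Phi$ is exact and $\Phi(M)e=0$ whenever $MI=0$, then $\Phi$ is homological and embeds $\R_I$ in $\R(S,e)$.
\end{lem}
\begin{proof}
The functor $\Phi$ is a fully faithful left or right adjoint of the exact functor $Y\mapsto Yf$. Being exact, it preserves projective or injective resolutions, and so it is homological.

By hypothesis, $\Phi$ sends $\Mod A/I$ into $\Mod S/SeS$. Conversely, let $Y$ be an $S$-module with $Ye=0$. Then $(Yf)I=0$, and so $\Phi(Yf)e=0$. The adjunction morphism between $Y$ and $\Phi(Yf)$ is bijective after multiplication by $f$ and after multiplication by $e$, so it is an isomorphism. Thus $\Phi$ restricts to an equivalence $\Mod A/I\lxr\Mod S/SeS$. Since $\Phi$ preserves $\Hom$ and $\Ext^1$, Proposition \ref{facts}(ii) shows that it is an embedding.
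\end{proof}

In the next theorem, all embeddings are into recollements of the form $\R(S,e)$. The equivalence of the last two conditions in (ii) is contained in \cite[Theorem 5.7]{MPSV}, and that of the last two conditions in (iii) is \cite[Theorem 5.3]{PV}.

\begin{thm}\label{modules}
For every idempotent ideal $I$ of a ring $A$, the recollement $\R_I$ has an embedding by a homological functor preserving coproducts, with $S/SeS\cong A/I$. Moreover, within each of the following lists the conditions are equivalent.
\begin{enumerate}
\item
\begin{enumerate}
\item $\R_I$ has an embedding onto a localising subcategory of $\Mod S$;
\item $\R_I$ is induced by an idempotent of a topological ring;
\item $\C_I$ is equivalent to a category of discrete modules;
\item $\C_I$ is locally finitely generated;
\item $I$ is the trace of a projective left $A$-module.
\end{enumerate}
\item
\begin{enumerate}
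\item $\R_I$ has an embedding preserving products;
\item $\C_I$ has a projective generator;
\item $I$ is the trace of a projective right $A$-module.
\end{enumerate}
\item
\begin{enumerate}
\item $\R_I$ has an embedding preserving products and coproducts;
\item $\C_I$ is equivalent to the module category of a ring;
\item $\R_I$ is equivalent to some $\R(S,e)$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ be a flat left module with trace $I$ and $F=IF$, as in Lemma \ref{traces}. Let $S$ be the endomorphism ring of $A\oplus F$, acting on the right, let $e$ be the projection onto $F$ and let $f=1-e$. Then $fSf=A$ and $fS=A\oplus F$. The ideal $fSeSf$ is the trace $I$ of $F$, so $S/SeS\cong A/I$. The functor $\Phi=-\otimes_AfS$ is exact and preserves coproducts, and $\Phi(M)e=M\otimes_AF$ vanishes if $MI=0$. The first assertion now follows from Lemma \ref{corner}.

(i) Lemma \ref{recognition} shows that (a) implies (b). Clearly, (b) implies (c) and (c) implies (d).

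Assume (d), and let $X$ be a finitely generated object of $\C_I$. The module $j_!X$ is finitely generated, because $j^*$ preserves directed unions. It satisfies $j_!X=(j_!X)I$, because $i^*j_!=0$. Now $j^*I$ is a quotient of a coproduct of such objects $X$, and the counit $j_!j^*I\lxr I$ is surjective since $i^*I=I/I^2=0$. Therefore $I$ is a sum of finitely generated right ideals $K=KI$, and Lemma \ref{traces} gives (e).

Assume (e), and carry out the construction above with $F$ projective. The image of $\Phi$ is closed under coproducts and cokernels, and under extensions since $\Phi$ is homological. Let $L$ be a submodule of $\Phi(M)$ and let $x=\sum m_k\otimes v_k$ be an element of $L$. By the dual basis lemma for $A\oplus F$, there is $u\in SfS$ with $v_ku=v_k$ for the finitely many $v_k$. Hence $x=xu$ lies in $LfS$. Thus $L=LfS$ is the image of the monomorphism $\Phi(Lf)\lxr\Phi(M)$, and (a) holds.

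(ii) Assume (a). The component $\Theta\cong\Phi(j_*-)e$ is exact and faithful, and it preserves products. By the special adjoint functor theorem, its composite with the forgetful functor is represented by an object $Q$ of $\C_I$, which is then a projective generator.

Assume (b), and put $P=j_!Q$ for a projective generator $Q$. Then $P$ is projective, and $\Hom_A(P,M)\cong\Hom(Q,j^*M)$ vanishes if and only if $MI=0$. It also vanishes if and only if $M$ is annihilated by the trace of $P$. So this trace is $I$.

Assume (c), with $I$ the trace of a projective right module $P$. Let $S=\End_A(A\oplus P)$, now acting on the left, let $e$ be the projection onto $P$ and let $f=1-e$. Then $fSf=A$, $Sf=A\oplus P$ and $fSeSf=I$. The functor $\Phi=\Hom_A(Sf,-)$ is exact and preserves products, and $\Phi(M)e=\Hom_A(P,M)$ vanishes if $MI=0$. Lemma \ref{corner} gives (a).

(iii) Under (a), the functor $\Theta=\Phi(j_!-)e$ also preserves coproducts. The projective generator $Q$ found in (ii) is then small, which gives (b). Under (b), we can take $Q$ small. Then $P=j_!Q$ is small and projective, and hence finitely generated. The embedding $\Hom_A(A\oplus P,-)$ constructed in (ii) is therefore a Morita equivalence. Its component $\Theta$ is dense because the quotient functor of $\R(S,e)$ is, and this gives (c). Finally, (c) clearly implies (a).
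\end{proof}

In \cite{PV}, the idempotent is found in a ring of finite matrices over $A$. Let $\mathbb M(A)$ be the ring of row-finite $\mathbb N\times\mathbb N$ matrices over $A$. We give it the topology in which a basic neighbourhood of zero consists of the matrices vanishing in a given finite set of rows.

\begin{cor}\label{noetherian}
If $I$ is finitely generated as a right ideal, then $\R_I$ is induced by an idempotent of the topological ring $\mathbb M(A)$. In particular, this holds for every recollement of $\Mod A$ when $A$ is right noetherian.
\end{cor}
\begin{proof}
By Lemma \ref{traces}, $I$ is the trace of a direct summand $F$ of the left module $A^{(\mathbb N)}$. Let $e\in\mathbb M(A)$ be a projection onto $F$, and let $\Phi(M)=M^{(\mathbb N)}$ be the $\mathbb M(A)$-module of finitely supported rows. The submodule generated by a row is $\Phi(M')$, where $M'$ is generated by its entries. Moreover, $\Phi(M)e=M\otimes_AF$ vanishes if and only if $MI=0$. Hence Lemma \ref{recognition} applies. The resulting topology has the annihilators of rows as a base at zero, and so it is the one described above.
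\end{proof}

\begin{exam}
The conditions (i) and (ii) of Theorem \ref{modules} are independent, and together they do not imply (iii).

If $I$ is a non-zero idempotent maximal ideal of a valuation domain, then neither (i) nor (ii) holds, since all projective modules are free. In the example of \cite{MPSV}, the category $\C_I$ is locally coherent without enough projectives, so (i) holds and (ii) fails. Passing to the opposite ring exchanges the two conditions. In the example of \cite{Kanda}, the ring is noetherian on both sides, so (i) and (ii) hold by Lemma \ref{traces}, but $\C_I$ is not a module category. None of these recollements is equivalent to one of the form $\R(S,e)$, and each of them embeds in one by a functor preserving coproducts.
\end{exam}

\end{document}
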